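\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jk}{\langle k\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{The KdV approximation near \\ the Eckhaus boundary \\
-- A short proof in Sobolev spaces --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider wave trains of the complex Ginzburg-Landau equation
\[
\partial_T \Psi = (1+ i \alpha) \partial_X^2 \Psi + \Psi - (1+i \beta ) \Psi |\Psi|^2
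\]
whose wave number is close to the onset of a sideband instability. Haas, de Rijk and Schneider proved that a KdV equation approximates their small long-wave modulations. Their proof uses functions which are analytic on a shrinking strip. We give a shorter proof in ordinary Sobolev spaces. A linear estimate reduces the problem to a single integral, which is controlled by one integration by parts and by the fourth-order damping that remains at the onset. The conclusion is also stronger: the KdV solution need not be analytic, and the error bounds hold on the whole time interval on which it is given.

\textbf{Keywords.} Ginzburg-Landau equation, KdV approximation, sideband instability, energy estimates, Sobolev spaces
\end{abstract}

\section{Introduction}

For $\alpha,\beta\in\R$, the complex Ginzburg-Landau (GL) equation
\begin{equation}\label{GL}
\partial_T \Psi = (1+ i \alpha) \partial_X^2 \Psi + \Psi - (1+i \beta ) \Psi |\Psi|^2, \qquad X\in\R,\ T\ge0,
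\end{equation}
has the wave-train solutions
\[
\Psi_{\per}(X,T)=\sqrt{1-\zeta^2}\,e^{i(\zeta X+\Omega_0T)},\qquad
\Omega_0=-\alpha\zeta^2-\beta(1-\zeta^2),
\]
where we take $0<|\zeta|<1$. If $1+\alpha\beta>0$, they are spectrally stable until $|\zeta|$ reaches a critical value, the Eckhaus boundary~\cite{Eck,vH}. Van Harten~\cite{vH} determined the set $\cA_s$ of parameters $(\alpha,\beta)$ for which stability is lost through a sideband instability. For $(\alpha,\beta)\in\cA_s$ with $\alpha\neq\beta$, and at distance $\ord(\eps^2)$ from the Eckhaus boundary, he formally derived the Korteweg-de Vries (KdV) equation
\begin{equation}\label{KdV}
\partial_\tau A=\gamma\,\partial_\xi^3A+(\beta-\alpha)\,\partial_\xi(A^2),\qquad
\gamma=\frac{(\beta-\alpha)(1+\alpha\beta)}{1+\beta^2}.
\end{equation}
It describes modulations of the local wave number of size $\eps^2$, on lengths of order $1/\eps$ and times of order $1/\eps^3$.

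A validity theorem for~\eqref{KdV} was stated, with a sketch of proof, in~\cite[\S7.5]{DSSS}. The only complete proof known to us is that of Haas, de Rijk and Schneider~\cite{HRS}. The difficulty is that the error equation has coefficients of size $\eps^2$, while only a growth rate of size $\eps^3$ can be tolerated. In~\cite{HRS} the gap is closed by an artificial damping, obtained by letting a strip of analyticity shrink in time. This requires an analytic KdV solution and in general shortens its time interval. Whether analyticity can be avoided is left open in~\cite[\S8.2]{HRS}.

The aim of this paper is to show that the damping already present in~\eqref{GL} suffices, and that using it simplifies the proof. After an explicit differential substitution, a linear estimate confines the difficulty to one integral, which can be handled in physical space. The analytic spaces, time-dependent weights and pseudo-derivative of~\cite{HRS} are then not needed. We never diagonalize the nonlinear system, so there are no multilinear Fourier kernels to expand. The higher order terms of the approximation require only a linear existence result, and the spectrum is needed only at $\eps=0$. We obtain Theorems~6.1 and~6.2 and Corollary~6.3 of~\cite{HRS}, without analyticity and without loss of time.

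Several ingredients come from earlier work. From~\cite{vH,HRS} we take the formulation of the problem and the formula for the eigenvalues. From~\cite{HRS} we also keep the splitting into a critical and a damped mode, the use of the conservation form, and the correction of the ansatz by linearized KdV equations. All estimates are proved here. Our substitution is the derivative of the classical asymptotic phase of the Stuart-Landau oscillator, cf.~\cite{Ku}. Energy estimates at a fixed wave number are a standard tool for partially dissipative systems, cf.~\cite{UKS}. Gaining a factor $\eps$ by moving a derivative onto a slowly varying coefficient is familiar from long-wave limits of conservative systems, see for instance~\cite{BDS,ST}.

Other modulation equations for wave trains of~\eqref{GL} are justified in~\cite{MS,vB,DSSS}. Nonlinear stability at the Eckhaus boundary is studied in~\cite{GSWZ,Bu}.

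The paper is organized as follows. In \S\ref{sec:mod} we write down the modulation equations and make the substitution. The spectral bounds are proved in \S\ref{sec:par}, and the KdV equation is derived in \S\ref{sec:der}. After fixing the function spaces in \S\ref{sec:setup}, we state the results in \S\ref{sec:main} and prove them in \S\ref{sec:proof}. Some comments follow in \S\ref{sec:disc}. The appendix contains two routine existence lemmas.
\medskip

{\bf Notation.} The letters $C$ and $c$ stand for positive constants which may change from line to line. They never depend on $\eps$, on time, or on the wave number $k$. We write $\jk=(1+k^2)^{1/2}$.

\section{The modulation equations}\label{sec:mod}

As in~\cite{HRS}, put $\Psi=\Psi_{\per}e^{s+i\phi}$ and
\[
t=\zeta^2T,\qquad x=\zeta X-2(\alpha-\beta)\zeta^2T,\qquad \sigma=\zeta^{-2}-1,\qquad \psi=\phi_x .
\]
With $h(s)=e^{2s}-1-2s$, equation~\eqref{GL} gives the following system for $V=(\psi,s)$:
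\begin{equation}\label{Vsys}
\begin{split}
\psi_t&=\partial_x\big(\psi_x-2\beta\psi+\alpha s_{xx}+2s_x-2\sigma\beta s\\
&\qquad\qquad-\sigma\beta h(s)+\alpha s_x^2-\alpha\psi^2+2\psi s_x\big),\\
s_t&=s_{xx}-2\beta s_x-2\sigma s-\alpha\psi_x-2\psi-\sigma h(s)+s_x^2-\psi^2-2\alpha\psi s_x .
\end{split}
\end{equation}
We assume $\eta:=1+\alpha\beta>0$ and set
\[
\sigma_s=\frac{2(1+\beta^2)}{\eta},\qquad u=\psi-\beta s_x,\qquad U=(u,s).
\]
Subtracting $\beta\partial_x$ of the second equation in~\eqref{Vsys} from the first, we obtain the equivalent system
\begin{equation}\label{Usys}
\begin{split}
u_t&=\eta\,\partial_x^2\big(u+\sigma_ss+\tfrac12\alpha\sigma_ss_x\big)+\partial_xF(U),\\
s_t&=-2(u+\sigma_ss)-\alpha u_x-4\beta s_x+(1-\alpha\beta)s_{xx}+G(U),
\end{split}
\end{equation}
where, with $\psi=u+\beta s_x$,
\begin{equation}\label{FG}
\begin{split}
F(U)&=(\beta-\alpha)(\psi^2-s_x^2)+2\eta\,\psi s_x,\\
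G(U)&=2(\sigma_s-\sigma)s-\sigma h(s)+s_x^2-\psi^2-2\alpha\psi s_x .
\end{split}
\end{equation}
We abbreviate~\eqref{Usys} as $U_t=MU+(\partial_xF(U),G(U))$. The operator $M$ does not depend on $\sigma$, and $F$ is a quadratic form in $(u,s_x)$.

\section{The parameter regime}\label{sec:par}

Throughout the paper we work in the regime of~\cite{HRS},
\begin{equation}\label{regime}
(\alpha,\beta)\in\cA_s,\qquad\alpha\ne\beta,\qquad\sigma=\sigma_s-\eps^2,\qquad 0<\eps\ll1 .
\end{equation}
To describe $\cA_s$, cf.~\cite[\S3]{HRS}, let
\[
J_z(r)=z^2(4z-3)r^4+(5z^2-4z+1)r^2+1 .
\]
Let $r(z)$ be $z^{-1/2}$ for $0<z\le1/3$, the unique positive zero of $J_z$ for $1/3<z<3/4$, and $\infty$ for $3/4\le z<1$. A pair with $\alpha\neq\beta$ lies in $\cA_s$ if and only if
\begin{equation}\label{As}
-1<\alpha\beta<\beta^2,\quad\text{or}\quad\beta=0,\quad\text{or}\quad
\big(\,0<\beta/\alpha<1\ \text{ and }\ |\alpha|<r(\beta/\alpha)\,\big).
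\end{equation}

With the abbreviations $p=\sigma_s+k^2$, $\ell=2+i\alpha k$ and $y=ik\ell$, the symbol of $M$ is
\begin{equation}\label{symbol}
\widehat M(k)=-(p+2i\beta k)I+
\begin{pmatrix}\sigma_s+\beta y&-(1+\beta^2)k^2\ell\\-\ell&-(\sigma_s+\beta y)\end{pmatrix}.
\end{equation}
Its eigenvalues are $\lambda_\pm=-p-2i\beta k\pm\omega$, where $\omega$ is the principal square root of
\begin{equation}\label{omega}
\omega^2=(\sigma_s+\beta y)^2+(1+\beta^2)k^2\ell^2=\sigma_s^2+2\beta\sigma_sy-y^2 .
\end{equation}
The next lemma is a quantitative form of van Harten's stability result.

\begin{lemma}\label{lem:spec}
Let $\rho=k^2/\jk$. Then $\Re\lambda_-\le-c\jk^2$ and $\Re\lambda_+\le-c\rho^2$ for all $k\in\R$.
\end{lemma}

\begin{proof}
The first bound follows from $\Re\omega\ge0$. By~\eqref{omega} and $\eta\sigma_s=2(1+\beta^2)$,
\[
p^2-\Re(\omega^2)=4\beta^2k^2+(1+\alpha^2)k^4,\qquad\Im(\omega^2)=4k(\beta\sigma_s+\alpha k^2).
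\]
Hence
\begin{equation}\label{identity}
\big(p^2-(\Re\omega)^2\big)\big(p^2+(\Im\omega)^2\big)
=p^2\big(p^2-\Re(\omega^2)\big)-\tfrac14\big(\Im(\omega^2)\big)^2=k^4Q(p),
\end{equation}
where
\[
Q(p)=(1+\alpha^2)p^2+4(\beta^2-\alpha^2)p+4(\beta-\alpha)^2\sigma_s .
\]
It suffices to show that $Q>0$ on $[\sigma_s,\infty)$. Indeed, then $Q(p)\ge cp^2$ there, and since $|\omega|\le Cp$, identity~\eqref{identity} gives $-\Re\lambda_+=p-\Re\omega\ge ck^4/p$.

If $\alpha\beta<1$, then $(1+\alpha^2)\sigma_s>(1+\alpha^2)(1+\beta^2)\ge(\alpha+\beta)^2$. So the discriminant $16(\beta-\alpha)^2\big((\alpha+\beta)^2-(1+\alpha^2)\sigma_s\big)$ of $Q$ is negative.

Now let $\alpha\beta\ge1$ and $z=\beta/\alpha$. If $z>1$, all coefficients of $Q$ are positive. Otherwise the last alternative in~\eqref{As} holds, and $z\alpha^2\ge1$ forces $z>1/3$. Then $J_z(|\alpha|)>0$. For $z<3/4$ this follows from $|\alpha|<r(z)$, and for $z\geq 3/4$ the polynomial $J_z$ has no negative coefficient. Therefore
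\begin{align*}
Q(\sigma_s)/\sigma_s&=(1+\alpha^2)\sigma_s+8\beta(\beta-\alpha)=2J_z(|\alpha|)/\eta>0,\\
Q'(\sigma_s)&=2Q(\sigma_s)/\sigma_s+4\alpha^2(1-z)(3z-1)>0,
\end{align*}
and the claim follows because $Q$ is convex.
\end{proof}

\section{Deriving the KdV equation}\label{sec:der}

The second equation in~\eqref{Usys} damps $u+\sigma_ss$, so we expect this combination to be smaller than $u$. With $\xi=\eps x$ and $\tau=\eps^3t$ we therefore write
\begin{equation}\label{scaling}
u=\eps^2a(\xi,\tau),\qquad s=\eps^2S(\xi,\tau),\qquad S=(\eps b-a)/\sigma_s .
\end{equation}
Then
\begin{equation}\label{scaled}
U_t-MU-(\partial_xF(U),G(U))=\big(\eps^5(a_\tau-\partial_\xi\Phi),\ 2\eps^3(b-\Gamma)\big),
\end{equation}
where
\begin{align*}
\Phi&=\eta\,b_\xi+\tfrac12\alpha\eta\sigma_sS_{\xi\xi}+\eps^{-4}F(U),\\
2\Gamma&=-\alpha a_\xi-4\beta S_\xi+\eps(1-\alpha\beta)S_{\xi\xi}-\eps^2S_\tau+\eps^{-3}G(U).
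\end{align*}
By~\eqref{FG} and~\eqref{regime}, both $F(U)$ and $G(U)$ contain a factor $\eps^4$. Thus $\Phi$ and $\Gamma$ are power series in $\eps$. Their coefficients are polynomials without constant term in $a$, $b$ and their derivatives, and they begin with
\begin{equation}\label{leading}
\Phi=\eta\,b_\xi-\tfrac12\alpha\eta\,a_{\xi\xi}+(\beta-\alpha)a^2+\ord(\eps),\qquad
\Gamma=\nu a_\xi+\ord(\eps),
\end{equation}
where $\nu=2\beta/\sigma_s-\alpha/2$. Since $\eta(\nu-\alpha/2)=\gamma$, the equations $a_\tau=\partial_\xi\Phi$ and $b=\Gamma$ reduce at $\eps=0$ to $b=\nu a_\xi$ and the KdV equation~\eqref{KdV} for $a$.

The approximation which~\cite{HRS} associates with a solution $A$ of~\eqref{KdV} is
\begin{equation}\label{Vstar}
V_{app}^{*,\eps}(x,t)=\eps^2\big(A,\ \nu_0A+\eps\nu_1A_\xi+\eps^2\nu_2A_{\xi\xi}+\eps^2\nu_3A^2\big)(\eps x,\eps^3t),
\end{equation}
where
\[
\nu_0=-\frac1\sigma,\quad 2\sigma\nu_1=\frac{2\beta}{\sigma}-\alpha,\quad
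2\sigma\nu_2=-\frac1\sigma-2\beta\nu_1,\quad 2\sigma\nu_3=-\frac2\sigma-1 .
\]
We shall use only that these coefficients are bounded as $\eps\to0$ and that $\nu_0=-1/\sigma_s+\ord(\eps^2)$.

\section{The function spaces}\label{sec:setup}

For $j\ge0$ we equip $H^j=H^j(\R)$ with the norm $\|\jk^j\widehat f\,\|_{L^2}$, where $\widehat f$ is the unitary Fourier transform. It is a Banach algebra for $j\ge1$. For $0<\eps\le1$ we have
\begin{equation}\label{dilation}
\|f(\eps\,\cdot)\|_{H^j}\le\eps^{-1/2}\|f\|_{H^j}.
\end{equation}
No such loss occurs in the space $C_b^j$ of functions with $j$ bounded continuous derivatives.

The phase space for~\eqref{Usys} is $\cX^j=H^j\times H^{j+1}$. Given $\tau_0>0$, we let $\cS$ be the set of real-valued functions which belong to $C^\infty([0,\tau_0],H^j)$ for every $j$. It is closed under products and under $\partial_\xi$ and $\partial_\tau$.

\section{Main results}\label{sec:main}

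We assume~\eqref{regime}. The first theorem justifies the approximation~\eqref{Vstar}.

\begin{theorem}\label{thm1}
Let $m,\tau_0>0$ and let $A\in\cS$ solve~\eqref{KdV}. There are $C,\eps_0>0$ such that, for each $\eps\in(0,\eps_0)$, system~\eqref{Vsys} has a smooth solution $V$ on $[0,\tau_0/\eps^3]$ which satisfies, for all $t$ in this interval,
\[
\|V(t)-V_{app}^{*,\eps}(t)\|_{H^m}\le C\eps^{5/2},\qquad
\|V(t)-V_{app}^{*,\eps}(t)\|_{L^\infty}\le C\eps^{3}.
\]
\end{theorem}

With higher order corrections any accuracy can be reached.

\begin{theorem}\label{thm2}
Let $m,\tau_0>0$ and $\kappa>3$, and let $A\in\cS$ solve~\eqref{KdV}. There are $C,\eps_0>0$ such that, for each $\eps\in(0,\eps_0)$, there are an approximation $V_{app}^{\kappa,\eps}$ and a smooth solution $V$ of~\eqref{Vsys} on $[0,\tau_0/\eps^3]$ which satisfy, for all $t$ in this interval,
\begin{gather}
\|V_{app}^{\kappa,\eps}(t)-V_{app}^{*,\eps}(t)\|_{H^m}\le C\eps^{5/2},\qquad
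\|V_{app}^{\kappa,\eps}(t)-V_{app}^{*,\eps}(t)\|_{L^\infty}\le C\eps^{3},\label{close}\\
\|V(t)-V_{app}^{\kappa,\eps}(t)\|_{H^m}+\|V(t)-V_{app}^{\kappa,\eps}(t)\|_{L^\infty}\le C\eps^{\kappa}.\label{error}
\end{gather}
In the variables $(\xi,\tau)$, the approximation $V_{app}^{\kappa,\eps}$ is a polynomial in $\eps$. Its coefficients are obtained from $A$ by solving $\lceil\kappa\rceil$ linearized KdV equations.
\end{theorem}

Theorem~\ref{thm1} follows from the case $\kappa=4$ by the triangle inequality.

\begin{remark}{\rm
In~\cite[Theorems 6.1 and 6.2, Corollary 6.3]{HRS} these bounds are proved on $[0,\tau_1/\eps^3]$ for some $\tau_1>0$, assuming that $e^{\mu|k|}\widehat A\in C([0,\tau_0],L^2)$ for some $\mu>0$. Such an $A$ lies in $C([0,\tau_0],H^j)$ for every $j$, and hence in $\cS$ by~\eqref{KdV}. So those results are contained in the theorems above, with $\tau_1=\tau_0$.
}\end{remark}

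\section{Proof of Theorem~\ref{thm2}}\label{sec:proof}

Increasing $m$ if necessary, we take $m\ge2$ to be an integer. We put $N=\lceil\kappa\rceil\ge4$.

\subsection{Outline}

The error $R=(v,w)$ in~\eqref{Usys} will solve a system of the form
\begin{equation}\label{linear}
R_t=MR+(\partial_xf,g),
\end{equation}
in which $f$ and $g$ are of size $\eps^2R$, up to a small residual. In \S\ref{sec:lin} we find an energy whose growth is bounded by $\int vf_x\,dx$ and by the \emph{squares} of the norms of $f$ and $g$. The squares contribute a growth rate $\ord(\eps^4)$, which is harmless. In \S\ref{sec:app} we make the residual small. In \S\ref{sec:err} we show that the remaining integral contributes a growth rate $\ord(\eps^3)$.

\subsection{The linear estimate}\label{sec:lin}

By~\eqref{symbol} and~\eqref{omega}, the rows $(1,\mu_\pm)$ are left eigenvectors of $\widehat M(k)$ for $\lambda_\pm$, where
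\[
\mu_\pm=\frac{\sigma_s+\beta y\mp\omega}{\ell},\qquad\mu_+\mu_-=-(1+\beta^2)k^2 .
\]
We claim that, with $\rho=k^2/\jk$ as before,
\begin{equation}\label{mu}
|\mu_+-\mu_-|\ge c\jk,\qquad|\mu_\pm|\le C\jk,\qquad|\mu_+|\le C\rho .
\end{equation}
As a polynomial in $y$, the right-hand side of~\eqref{omega} has two real nonzero roots. Since $y=2ik-\alpha k^2$ is either zero or not real, $\omega$ never vanishes. The function $|\omega|/(\jk|\ell|)$ is therefore continuous and positive, and it tends to $1$ as $|k|\to\infty$. This proves the first two bounds, and the third away from $k=0$. Near $k=0$ the third bound follows from the formula for $\mu_+\mu_-$, because $\mu_-\to\sigma_s$ as $k\to0$.

For $R=(v,w)$ we define
\[
Z_\pm=\widehat v+\mu_\pm\widehat w,\qquad
\cE(R)=\frac12\int_\R\jk^{2m}\big(|Z_+|^2+|Z_-|^2\big)\,dk .
\]
The first two bounds in~\eqref{mu} give
\begin{equation}\label{equiv}
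c\big(|\widehat v|+\jk|\widehat w|\big)\le|Z_+|+|Z_-|\le C\big(|\widehat v|+\jk|\widehat w|\big),
\end{equation}
so $\cE^{1/2}$ is equivalent to the norm of $\cX^m$.

\begin{lemma}\label{lem:lin}
Let $R=(v,w)$ be a real-valued solution of~\eqref{linear} which is continuously differentiable in $\cX^m$, with $f(t),g(t)\in H^m$. Then
\[
\frac{d}{dt}\cE(R)+c\|w_{xx}\|_{L^2}^2\le\int_\R vf_x\,dx+C\big(\|f\|_{H^m}^2+\|g\|_{H^m}^2\big).
\]
\end{lemma}

\begin{proof}
We have $\partial_tZ_\pm=\lambda_\pm Z_\pm+ik\widehat f+\mu_\pm\widehat g$. Put
\[
D=\big(\rho^2|Z_+|^2+\jk^2|Z_-|^2\big)^{1/2}.
\]
Since $\rho\le\jk$, multiplying~\eqref{equiv} by $\rho$ gives
\begin{equation}\label{D}
\rho|\widehat v|+k^2|\widehat w|\le CD .
\end{equation}
By~\eqref{mu} and~\eqref{D}, each of $|k\mu_+\widehat w|$, $|\mu_+Z_+|$, $|kZ_-|$ and $|\mu_-Z_-|$ is at most $CD$. We multiply the equations for $Z_\pm$ by $\overline{Z_\pm}$, and insert $Z_+=\widehat v+\mu_+\widehat w$ in the term $\overline{Z_+}\,ik\widehat f$. Lemma~\ref{lem:spec} then yields
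\[
\tfrac12\partial_t\big(|Z_+|^2+|Z_-|^2\big)
\le-cD^2+\Re\big(\overline{\widehat v}\,ik\widehat f\,\big)+CD\big(|\widehat f|+|\widehat g|\big).
\]
After enlarging $C$ we may put a factor $\jk^{-2m}$ in front of the middle term, because
\[
\big(1-\jk^{-2m}\big)|k\widehat v|\le m\,k^2\jk^{-2}|k\widehat v|\le m\rho|\widehat v|\le CD .
\]
Now apply Young's inequality to the last term, multiply by $\jk^{2m}$, and integrate over $k$. The middle term becomes $\int vf_x\,dx$ by Plancherel's theorem, and $\int\jk^{2m}D^2\,dk\ge c\|w_{xx}\|_{L^2}^2$ by~\eqref{D}.
\end{proof}

\subsection{The higher order approximation and its residual}\label{sec:app}

We define $U_{app}=(u_{app},s_{app})$ by~\eqref{scaling} with
\[
a=\sum_{n=0}^N\eps^na_n,\qquad b=\sum_{n=0}^N\eps^nb_n,\qquad a_0=A,\qquad b_0=\nu A_\xi .
\]

\begin{lemma}\label{lem:res}
The functions $a_n,b_n\in\cS$, $1\le n\le N$, can be chosen independently of $\eps$ in such a way that, on $[0,\tau_0/\eps^3]$,
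\begin{gather*}
\partial_tU_{app}=MU_{app}+\big(\partial_x(F(U_{app})-\Res_1),\ G(U_{app})-\Res_2\big),\\
\|\Res_1\|_{H^m}+\|\Res_2\|_{H^m}\le C\eps^{N+3}.
\end{gather*}
\end{lemma}

\begin{proof}
For any choice of $a_n,b_n\in\cS$, the expressions $\Phi=\sum_n\eps^n\Phi_n$ and $\Gamma=\sum_n\eps^n\Gamma_n$ are entire functions of $\eps$ with values in the Banach algebra $C([0,\tau_0],H^m)$. Indeed, their only non-polynomial term comes from the entire function $h$. We solve
\[
\partial_\tau a_n=\partial_\xi\Phi_n,\qquad b_n=\Gamma_n,\qquad n=0,\dots,N,
\]
by induction. The case $n=0$ was checked in \S\ref{sec:der}. For $1\le n\le N$, \eqref{leading} gives
\[
\Phi_n=\eta\,\partial_\xi b_n-\tfrac12\alpha\eta\,\partial_\xi^2a_n+2(\beta-\alpha)Aa_n+\widetilde\Phi_n,\qquad
\Gamma_n=\nu\,\partial_\xi a_n+\widetilde\Gamma_n,
\]
where $\widetilde\Phi_n,\widetilde\Gamma_n\in\cS$ involve only the $a_j,b_j$ with $j<n$. So we set $b_n=\nu\,\partial_\xi a_n+\widetilde\Gamma_n$ and are left with the linear equation
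\[
\partial_\tau a_n=\gamma\,\partial_\xi^3a_n+2(\beta-\alpha)\,\partial_\xi(Aa_n)
+\eta\,\partial_\xi^2\widetilde\Gamma_n+\partial_\xi\widetilde\Phi_n .
\]
It has a solution $a_n\in\cS$ by Lemma~\ref{lem:kdv}. By~\eqref{scaled}, the asserted equation now holds with
\[
\Res_1=\eps^4\sum_{n>N}\eps^n\Phi_n(\eps x,\eps^3t),\qquad
\Res_2=2\eps^3\sum_{n>N}\eps^n\Gamma_n(\eps x,\eps^3t).
\]
Both are $\ord(\eps^{N+7/2})$ in $H^m$ by~\eqref{dilation}.
\end{proof}

The long-wave form~\eqref{scaling} also gives
\begin{equation}\label{slow}
\|U_{app}\|_{C_b^{m+1}}\le C\eps^2,\qquad\|\partial_xU_{app}\|_{C_b^1}\le C\eps^3 .
\end{equation}

\subsection{Estimating the error}\label{sec:err}

Let $U$ be the solution of~\eqref{Usys} with $U(0)=U_{app}(0)$ given by Lemma~\ref{lem:loc}. The error $R=(v,w)=U-U_{app}$ vanishes at $t=0$ and solves~\eqref{linear} with
\[
f=F(U)-F(U_{app})+\Res_1,\qquad g=G(U)-G(U_{app})+\Res_2 .
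\]
We work on an arbitrary interval $[0,t_1]\subset[0,\tau_0/\eps^3]$ on which $U$ exists and
\begin{equation}\label{boot}
\|R\|_{\cX^m}\le\eps^3 .
\end{equation}
The constants below do not depend on $t_1$. We write $\cE=\cE(R)$.

{\bf a)} We first bound the norms of $f$ and $g$. We have $\sigma_s-\sigma=\eps^2$ and
\[
h(s_{app}+w)-h(s_{app})=2(e^{2s_{app}}-1)w+e^{2s_{app}}h(w),
\]
where $\|h(w)\|_{H^m}\le C\|w\|_{H^m}^2$. All other terms in~\eqref{FG} are quadratic in $(u,s_x)$. We estimate factors coming from $U_{app}$ in $C_b^m$ and factors coming from $R$ in $H^m$. Then \eqref{slow}, \eqref{boot} and Lemma~\ref{lem:res} give
\begin{equation}\label{fg}
\|f\|_{H^m}^2+\|g\|_{H^m}^2\le C\eps^4\cE+C\eps^{2N+6}.
\end{equation}

{\bf b)} Next we bound $\int vf_x\,dx$. Since $F$ is a quadratic form in $(u,s_x)$,
\[
f=q_1v+q_2w_x+\Res_1,
\]
where $q_1$ and $q_2$ are fixed linear combinations of $2u_{app}+v$ and $\partial_x(2s_{app}+w)$. By \eqref{slow}, \eqref{boot} and the embedding $\cX^2\subset C_b^1\times C_b^2$,
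\[
\|q_j\|_{L^\infty}\le C\eps^2,\qquad\|\partial_xq_j\|_{L^\infty}\le C\eps^3,\qquad j=1,2 .
\]
Integrating by parts in the term containing $q_1$, we find
\begin{equation}\label{key}
\begin{split}
\int_\R vf_x\,dx
&=\int_\R\Big(\tfrac12(\partial_xq_1)v^2+(\partial_xq_2)vw_x+q_2vw_{xx}+v\,\partial_x\Res_1\Big)dx\\
&\le C\eps^3\cE+C\eps^2\cE^{1/2}\|w_{xx}\|_{L^2}+C\eps^{N+3}\cE^{1/2}.
\end{split}
\end{equation}

{\bf c)} With $c$ as in Lemma~\ref{lem:lin}, the second term in the last line of~\eqref{key} is at most $c\|w_{xx}\|_{L^2}^2+C\eps^4\cE$. The third is at most $C\eps^3(\cE+\eps^{2N})$. So Lemma~\ref{lem:lin}, \eqref{fg} and~\eqref{key} yield
\[
\frac{d}{dt}\cE\le C\eps^3\big(\cE+\eps^{2N}\big).
\]
By Gr\"onwall's inequality, $\cE\le e^{C\tau_0}\eps^{2N}$ on $[0,t_1]$, and thus
\begin{equation}\label{Rbound}
\|R\|_{\cX^m}\le C\eps^N .
\end{equation}
As $N\ge4$, we can choose $\eps_0$ so small that the right-hand side is at most $\eps^3/2$ for $\eps<\eps_0$. This improves~\eqref{boot}. By continuity and the continuation criterion of Lemma~\ref{lem:loc}, the solution $U$ exists and satisfies~\eqref{Rbound} on all of $[0,\tau_0/\eps^3]$.

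\subsection{Back to the variables $(\psi,s)$}

Let $V$ and $V_{app}^{\kappa,\eps}$ be the images of $U$ and $U_{app}$ under $(u,s)\mapsto(u+\beta s_x,s)$. Then $V$ solves~\eqref{Vsys}. This map is bounded from $\cX^m$ to $H^m\times H^m$, and $H^m\subset L^\infty$, so \eqref{Rbound} implies~\eqref{error}.

By~\eqref{scaling} and~\eqref{Vstar}, both $V_{app}^{\kappa,\eps}$ and $V_{app}^{*,\eps}$ have the form
\[
\eps^2\,(A,-A/\sigma_s)(\eps x,\eps^3t)+\eps^3\,W_\eps(\eps x,\eps^3t),
\]
each with a function $W_\eps$ that is bounded in $C([0,\tau_0],H^m)$ uniformly in $\eps$. Their difference is therefore $\ord(\eps^3)$ in $L^\infty$ and, by~\eqref{dilation}, $\ord(\eps^{5/2})$ in $H^m$. This is~\eqref{close}, and Theorem~\ref{thm2} is proved. \qed

\section{Discussion}\label{sec:disc}

\subsection{Why the weak damping is enough}

It is observed in~\cite[\S8.2]{HRS} that the natural damping alone cannot control the terms of size $\eps^2$ in the error equation. In~\eqref{key} it does not have to control all of them. The term $\partial_x(q_1v)$ is a transport term with a slowly varying velocity, and it changes the $L^2$-norm only at the rate $\ord(\eps^3)$. Every other contribution of size $\eps^2$ contains a factor bounded by the dissipation $D$. For these a fourth-order damping is sufficient, in the same way that $\eps^2k^2\le ck^4+C\eps^4$.

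\subsection{Variants}

The distance to the Eckhaus boundary enters~\eqref{Usys} only through $G$. Hence the same proof applies to $\sigma=\sigma_s-\theta\eps^2$ for any fixed $\theta\in\R$. The initial error need not vanish: \S\ref{sec:err} works for every $R(0)\in\bigcap_j\cX^j$ of size $\ord(\eps^N)$ in $\cX^m$. Finally, for given $m$ and $\kappa$ only finitely many Sobolev norms of $A$ enter the constants. We have used the class $\cS$ to avoid counting them.

\appendix

\section{Two existence lemmas}

Both statements are standard. We include the proofs for completeness.

\begin{lemma}\label{lem:kdv}
For $q,f\in\cS$ the equation $a_\tau=\gamma a_{\xi\xi\xi}+(qa)_\xi+f$ has a solution $a\in\cS$ with $a(0)=0$.
\end{lemma}

\begin{proof}
For each integer $j\ge0$, Leibniz' rule and integration by parts give
\begin{equation}\label{skew}
\langle\gamma a_{\xi\xi\xi}+(qa)_\xi,\,a\rangle_{H^j}\le C_j\|a\|_{H^j}^2 .
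\end{equation}
Let $\Pi_n$ be the projection onto the wave numbers $|k|\le n$. Applying $\Pi_n$ to the right-hand side of the equation gives a linear ordinary differential equation in $\Pi_nL^2$. By~\eqref{skew} and Gr\"onwall's inequality, its solution $a^{(n)}$ with zero initial value is bounded in every $C([0,\tau_0],H^j)$, uniformly in $n$. Thus $a^{(n)}$ solves the original equation up to the term $(I-\Pi_n)((qa^{(n)})_\xi+f)$, which is $\ord(1/n)$ in each of these spaces. Applying~\eqref{skew} to differences shows that $(a^{(n)})$ is a Cauchy sequence in each of them. The limit solves the equation, which also gives its smoothness in $\tau$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $m\ge2$ and $U_0\in\bigcap_j\cX^j$. There are $t_{\max}\in(0,\infty]$ and a solution $U$ of~\eqref{Usys} with $U(0)=U_0$ which lies in $C^\infty([0,t_{\max}),\cX^j)$ for every $j$. If $t_{\max}<\infty$, then $\|U\|_{\cX^m}$ is unbounded on $[0,t_{\max})$.
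\end{lemma}

\begin{proof}
Let $j\ge1$ be real. The operator $e^{tM}$ multiplies $Z_\pm$ by $e^{t\lambda_\pm}$. By Lemma~\ref{lem:spec} and~\eqref{equiv}, it is a bounded, strongly continuous semigroup on $\cX^j$, and
\[
\|e^{tM}\|_{\cX^{j-1}\to\cX^{j+1/2}}\le C\sup_k\,\jk^{3/2}e^{-c\rho^2t}\le C\big(1+t^{-3/4}\big).
\]
Since $H^j$ is an algebra, the map $U\mapsto(\partial_xF(U),G(U))$ from $\cX^j$ to $\cX^{j-1}$ is Lipschitz continuous on bounded sets. So the contraction principle solves Duhamel's formula in $\cX^m$, on a time interval whose length depends on $U_0$ only through a bound for $\|U_0\|_{\cX^m}$. This gives a maximal solution and the continuation criterion. Duhamel's formula and the bound above also show that a solution which is continuous in $\cX^j$ is continuous in $\cX^{j+1/2}$. Hence it is continuous in every $\cX^j$, and smoothness in $t$ follows from~\eqref{Usys}.
\end{proof}

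\begin{thebibliography}{99}
\small

\bibitem{vB} G.~van Baalen. Phase turbulence in the complex Ginzburg-Landau equation via Kuramoto-Sivashinsky phase dynamics. \emph{Comm. Math. Phys.} 247 (2004); arXiv:math-ph/0302021.

\bibitem{BDS} R.~Bauer, W.-P.~D\"ull, and G.~Schneider. The KdV, the Burgers, and the Whitham limit for a spatially periodic Boussinesq model. arXiv:1608.05632, 2016.

\bibitem{Bu} E.~Bukieda. Nonlinear diffusive stability at the Eckhaus boundary in the case of short-wave destabilization. arXiv:2612.07647, 2026.

\bibitem{DSSS} A.~Doelman, B.~Sandstede, A.~Scheel, and G.~Schneider. The dynamics of modulated wave trains. \emph{Mem. Amer. Math. Soc.} 199 (2009), no.~934.

\bibitem{Eck} W.~Eckhaus. \emph{Studies in Non-Linear Stability Theory}. Springer, 1965.

\bibitem{GSWZ} J.~Guillod, G.~Schneider, P.~Wittwer, and D.~Zimmermann. Nonlinear stability at the Eckhaus boundary. arXiv:1803.04145, 2018.

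\bibitem{HRS} T.~Haas, B.~de Rijk, and G.~Schneider. Modulation equations near the Eckhaus boundary: the KdV equation. arXiv:1808.06912, 2018.

\bibitem{vH} A.~van Harten. Modulated modulation equations. In \emph{Structure and Dynamics of Nonlinear Waves in Fluids (Hannover, 1994)}. World Scientific, 1995.

\bibitem{Ku} Y.~Kuramoto. \emph{Chemical Oscillations, Waves, and Turbulence}. Springer, 1984.

\bibitem{MS} I.~Melbourne and G.~Schneider. Phase dynamics in the complex Ginzburg-Landau equation. \emph{J. Differential Equations} 199 (2004), 22--46.

\bibitem{ST} G.~Schneider and N.~Thorin. A unified Sobolev framework for long-wave limits of the Gross-Pitaevskii equation. arXiv:2611.24536, 2026.

\bibitem{UKS} T.~Umeda, S.~Kawashima, and Y.~Shizuta. On the decay of solutions to the linearized equations of electro-magneto-fluid dynamics. \emph{Japan J. Appl. Math.} 1 (1984), 435--457.

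\end{thebibliography}

\end{document}
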